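\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.66cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\enc}[1]{\langle #1\rangle}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\TC}{\mathcal{T}_{\mathcal{C}}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{A short proof of undecidability in binary tag systems\\ and the Post correspondence problem for four pairs of words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Neary proved that tag systems with two symbols simulate cyclic tag systems in quadratic time. We give a short proof of a stronger statement: every cyclic tag system is simulated in linear time by a tag system with rules $b\to c$ and $c\to u$, where the word $u$ is given by a three-line formula. Earlier constructions use the rule $b\to b$. Changing it removes their length corrections and exceptional cases, and makes the garbage produced by the simulation die out.

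The same tag system gives a short proof of the recent theorem of Halava and Salo that the Post correspondence problem is undecidable for 4 pairs of words.
\end{abstract}

\section{Introduction}

Post's tag systems~\cite{Post43} were proved universal by Minsky~\cite{Minsky61}, and with deletion number 2 by Cocke and Minsky~\cite{CM64}. Both proofs need large alphabets. Neary~\cite[Theorem~2]{Neary13} showed that two symbols suffice: $t$ steps of a cyclic tag system with $3k+2$ appendants can be simulated in $O(t^2)$ steps of a binary tag system. His rules are $b\to b$ and $c\to u$. The word $u$ is specified by three tables of cases, and several lemmas are needed to show that the tables are consistent. Shorter constructions are known if only undecidability is wanted. One is Lemma~9 of~\cite{Neary15}, written out in detail by Halava~\cite{Halava26}, and another is due to Halava and Salo~\cite{HS26}. In both, each padding block produces several new ones, so they give no polynomial time bound.

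We prove Neary's theorem for all cyclic tag systems and with time $O(t)$, by a construction that is simpler than any of these. The framework is Neary's. The program is stored in interleaved tracks of $u$, the marker is stored in the shift, and tracks are filled up with garbage. Our codes for 0 and 1 are smaller versions of the words $b^ic\,b^{10-i}$ in~\cite{Neary15,Halava26}, where $|u|$ is also a multiple of the deletion number.

The new idea is to take $b\to c$ as the short rule. The copies of $u$ in the dataword are separated by single symbols, and now and then one of these is read. In the earlier systems it appends one more symbol, which displaces everything behind it, so the tracks have to be cut to allow for this. In our system it appends a whole copy of $u$, which does not affect the shift and needs no correction. The garbage can then be made to shrink geometrically. This gives the time bound, and it also makes the tag system halt without any halting mechanism.

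Our application is to the Post correspondence problem, which is decidable for 2 pairs of words~\cite{EKR82} and was shown undecidable for 7 pairs in~\cite{MS05}. The preprint~\cite{Neary13} claimed undecidability for 4 pairs, but the published version~\cite{Neary15} has 5. Halava and Salo~\cite{HS26} recently settled the case of 4 pairs, using a tag system with extra positional constraints on $u$. In Section~\ref{sec:pcp} we reprove their theorem from our tag system as it stands.

\section{Preliminaries}

Positions in a word are numbered from 0, and $\epsilon$ is the empty word. We write $w[s{:}]$ for $w$ without its first $s$ symbols; this is $\epsilon$ if $s\geqslant|w|$.

\subsection{Tag systems}

\begin{definition}
A tag system is given by a finite alphabet $\Sigma$, a rule $a\to h(a)\in\Sigma^*$ for each $a\in\Sigma$, and a deletion number $\beta\geqslant1$. On a dataword $w$ with $|w|\geqslant\beta$ it makes the step $w\vdash w[\beta{:}]\,h(w_0)$. On a shorter dataword it halts. It is binary if $|\Sigma|=2$.
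\end{definition}

We extend $h$ to words by concatenation. For a \emph{shift} $0\leqslant s<\beta$, the \emph{track} $\tr_s(w)$ is the word $w_sw_{s+\beta}w_{s+2\beta}\cdots$, continued to the end of $w$. Counting positions gives
\begin{equation}\label{eq:track}
\tr_s(vw)=\tr_s(v)\tr_{s'}(w),\qquad\text{where } s'=(s-|v|)\bmod\beta .
\end{equation}
Any $\beta$ words of a common length $L$ are the tracks of exactly one word of length $L\beta$.

\subsection{Cyclic tag systems}

\begin{definition}
A cyclic tag system is a list $\CC=\alpha_0,\ldots,\alpha_{p-1}$ of binary words, its appendants. A configuration $(m,w)$ consists of a marker $0\leqslant m<p$ and a binary dataword $w$. With $m'=(m+1)\bmod p$, the steps are
\[
(m,0w)\vdash(m',w),\qquad (m,1w)\vdash(m',w\alpha_m).
\]
On input $w$ the system starts in $(0,w)$. It halts when the dataword is empty.
\end{definition}

The following is the only outside result we use, and it is needed only for the statements about undecidability. An explicit reduction from Turing machines, in which the symbols that represent halting have empty appendants, is given in~\cite[Section~1]{Cook09}.

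\begin{theorem}[Cook~\cite{Cook04,Cook09}]\label{thm:cook}
It is undecidable whether a given cyclic tag system halts on a given input.
\end{theorem}

\section{Simulating cyclic tag systems with binary tag systems}

\begin{theorem}\label{thm:main}
From any cyclic tag system $\CC$ one can construct a binary tag system $\TC$ that simulates it in linear time. More precisely, start $\CC$ on $w\neq\epsilon$ and $\TC$ on the encoding of $w$.
\begin{enumerate}
\item[(i)] If $\CC$ makes $t\geqslant1$ steps, then after at least $t$ and at most $O(t)$ steps the dataword of $\TC$ encodes the configuration that $\CC$ has reached, and no other configuration.
\item[(ii)] If $\CC$ halts after $t$ steps, then $\TC$ halts after $O(t)$ steps.
\end{enumerate}
The implied constants depend only on $\CC$.
\end{theorem}

Part (i) holds for every $t$, so it also covers computations that end by entering a cycle, as is allowed in~\cite{Neary13}.

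\subsection{The binary tag system $\TC$}

Let $\CC=\alpha_0,\ldots,\alpha_{p-1}$. Choose a positive multiple $L$ of $3p$ with $L\geqslant4|\alpha_m|$ for all $m$, and put
\[
\beta=L+3p,\qquad \enc{0}=bbcb,\qquad \enc{1}=bcbb .
\]
Extend $\enc{\cdot}$ to binary words by concatenation. Let $u$ be the word of length $L\beta$ with the tracks
\begin{equation}\label{eq:u}
\tr_s(u)=
\begin{cases}
b^L & \text{if } s\equiv1\pmod 3,\\
c^L & \text{if } s\equiv2\pmod 3,\\
\enc{\alpha_m}\,c^{L-4|\alpha_m|} & \text{if } s\equiv-3m\pmod{3p},\quad 0\leqslant m<p .
\end{cases}
\end{equation}
The system $\TC$ has alphabet $\{b,c\}$, deletion number $\beta$ and rules
\[
h(b)=c,\qquad h(c)=u .
\]

\subsection{Encoding used by $\TC$}

The dataword is made of words $h(a)$, so it is convenient to record the symbols $a$ instead. A \emph{state} is a pair $(s,X)$ of a shift $s$ and a \emph{queue} $X\in\{b,c\}^*$. It stands for the dataword
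\[
D(s,X)=h(X)[s{:}].
\]
We call $\enc0$ and $\enc1$ \emph{data objects}, and we call $c$ and $b^L$ \emph{garbage objects}.

\begin{definition}\label{def:enc}
A state $(s,X)$, and also its dataword $D(s,X)$, encodes the configuration $(m,w)$ if $s\equiv1-3m\pmod{3p}$ and $X$ is a concatenation of objects whose data objects, in order, spell $\enc{w}$. The input $w$ is encoded as $D(1,\enc w)$.
\end{definition}

\subsection{The simulation algorithm}

A \emph{move} removes the first symbol $a$ from the queue, appends $\tr_s(h(a))$, and replaces $s$ by $(s-|h(a)|)\bmod\beta$. Since $|u|=L\beta$, there are three kinds of move:
\begin{align}
(s,cX)&\to(s,\,X\tr_s(u)),\tag{M1}\\
(s,bX)&\to(s-1,\,X)\qquad\text{if }s>0,\tag{M2}\\
(0,bX)&\to(\beta-1,\,Xc).\tag{M3}
\end{align}
A \emph{run} is a sequence of moves. It can be continued as long as the queue is nonempty. We first study runs, and check in Lemma~\ref{lem:follow} that $\TC$ carries them out.

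\begin{lemma}\label{lem:object}
Let $(s,X)$ encode $(m,w)$, with $X\neq\epsilon$, and make the moves that remove the first object of $X$. If this object is garbage, the new state encodes $(m,w)$. If it is a data object, the new state encodes the successor of $(m,w)$.
\end{lemma}

\begin{proof}
As $3p$ divides $\beta$, removing a $b$ lowers the shift by 1 modulo $3p$. Removing a $c$ does not change it. So garbage preserves the shift modulo $3p$, and a data object lowers it by 3, which advances the marker. The move (M3) appends only garbage. What (M1) appends is read off from~\eqref{eq:u}, using $s\equiv1-3m\pmod{3p}$:
\[
\begin{array}{c|c|c}
\text{object}&\text{shift when its $c$ is removed}&\text{word appended by (M1)}\\ \hline
c&1\pmod3&b^L\\
\enc0=bbcb&2\pmod3&c^L\\
\enc1=bcbb&-3m\pmod{3p}&\enc{\alpha_m}\,c^{L-4|\alpha_m|}
\end{array}
\]
The object $b^L$ contains no $c$. Thus, apart from garbage, $\enc1$ appends $\enc{\alpha_m}$ and the other objects append nothing.
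\end{proof}

For example, let $\alpha_0=1$, $\alpha_1=0$, $L=6$ and $\beta=12$. The step $(0,1)\vdash(1,1)$ becomes
\[
(1,\,bcbb)\to(0,\,cbb)\to(0,\,bb\,\enc1cc)\to(11,\,b\,\enc1ccc)\to(10,\,\enc1ccc).
\]

\subsection{Complexity analysis}

A garbage $c$ produces $L$ symbols $b$, while it takes $\beta>L$ symbols $b$ to produce one $c$. The next lemma turns this into a bound.

\begin{lemma}\label{lem:count}
Let $(s,X)$ encode a configuration, and let the garbage in $X$ have total length $g$. A run from $(s,X)$ that removes whole objects, $t$ of which are data objects, has $O(t+g+1)$ moves.
\end{lemma}

\begin{proof}
Suppose that the run removes $N_b$ symbols $b$ and $N_c$ symbols $c$. It uses (M3) at most $N_b/\beta+1$ times. New garbage $b^L$ comes only from removing a $c$. New garbage $c$ comes only from (M3) and from the tracks appended by data objects. Hence
\[
N_b\leqslant 3t+g+LN_c,\qquad N_c\leqslant t+g+Lt+N_b/\beta+1 .
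\]
Substitution gives $(1-L/\beta)N_b=O(t+g+1)$. Since $L<\beta$, both $N_b$ and $N_c$ are $O(t+g+1)$.
\end{proof}

\subsection{Correctness of $\TC$}

\begin{lemma}\label{lem:follow}
Let the move $(s,X)\to(s',X')$ append $k$ symbols. Started on $D(s,X)$, the system $\TC$ either reaches $D(s',X')$ in $k$ steps or halts earlier. It does not halt earlier if $X'$ contains $cb$ or $cc$.
\end{lemma}

\begin{proof}
Write $X=aZ$ and $\tr_s(h(a))=y_1\cdots y_k$, so that $X'=Zy_1\cdots y_k$. For $0\leqslant j\leqslant k$ put
\[
D_j=h(aZy_1\cdots y_j)[s+j\beta{:}].
\]
Then $D_0=D(s,X)$. For all three kinds of move $s+k\beta=|h(a)|+s'$, so $D_k=D(s',X')$. For $j<k$ the first symbol of $D_j$ is $y_{j+1}$, so $D_j\vdash D_{j+1}$ provided that $|D_j|\geqslant\beta$. If $j<k-1$ this holds because $h(a)$ has a position $s+(j+1)\beta$. If $j=k-1$, then $D_j$ ends with $h(Zy_1\cdots y_{k-1})$, which contains $u$ when $X'$ contains $cb$ or $cc$.
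\end{proof}

\begin{lemma}\label{lem:decode}
A nonempty dataword encodes at most one configuration.
\end{lemma}

\begin{proof}
Let $D=D(s,X)\neq\epsilon$, where $(s,X)$ encodes $(m,w)$. We recover $(m,w)$ from $D$. In $h(X)$ the symbol $b$ occurs only inside the copies of $u$, say $n$ times in each. As $\tr_1(u)=b^L$, the last $b$ of every copy lies beyond position $\beta$ and survives in $D$. Counted from the right, the occurrences number $1,n+1,2n+1,\ldots$ of $b$ in $D$ therefore locate all the copies. This tells us, for each $c$ in $X$, how many symbols $b$ lie to its right. Modulo 3, that number is 1 for the $c$ of $\enc0$, 2 for the $c$ of $\enc1$, and 0 for garbage. So $w$ is determined. Then $m$ is determined by $|D|=|h(X)|-s\equiv3|w|+3m-1\pmod{3p}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the run from $(1,\enc w)$. Every object in the queue is eventually removed. By Lemmas~\ref{lem:object} and~\ref{lem:count}, if $\CC$ makes $t$ steps then the run finishes removing its $t$-th data object after $O(t)$ moves, and its state then encodes the configuration of $\CC$ after $t$ steps.

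After each of these moves the queue contains $cb$ or $cc$. Indeed, until the $c$ of the next data object is removed, the queue contains the factor $cb$ of that object. While the rest of the object is removed, the queue contains the track just appended, which contains $cb$ or is $c^L$. By Lemma~\ref{lem:follow}, $\TC$ carries out all these moves. It takes at most $L$ steps per move and at least $L$ steps per data object. The dataword reached is nonempty, as the queue contains a $c$, so Lemma~\ref{lem:decode} applies. This proves (i).

If $\CC$ halts after $t$ steps, the whole run removes only $t$ data objects. By Lemma~\ref{lem:count} it empties the queue in $O(t)$ moves. By Lemma~\ref{lem:follow}, $\TC$ halts or reaches the empty dataword within $O(t)$ steps. This proves (ii).
\end{proof}

\subsection{The halting problem for binary tag systems}

By Theorem~\ref{thm:main}, $\TC$ halts on the encoding of $w$ if and only if $\CC$ halts on $w$. With Theorem~\ref{thm:cook} we recover the following.

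\begin{corollary}[Neary~\cite{Neary13,Neary15}]
Halting is undecidable for binary tag systems.
\end{corollary}

\section{The Post correspondence problem for 4 pairs of words}\label{sec:pcp}

\begin{definition}
An instance of the Post correspondence problem is a finite list of pairs of words $(x_i,y_i)$. A solution is a nonempty sequence $i_1,\ldots,i_l$ with $x_{i_1}\cdots x_{i_l}=y_{i_1}\cdots y_{i_l}$. The problem is to decide whether a solution exists.
\end{definition}

As in~\cite{Neary15,HS26}, two of our pairs read a symbol, two delete a symbol, and runs of a filler symbol count the deletions. No further pair is needed to start or finish a solution. The rule $b\to c$ forces the start, and the decay of the garbage provides the finish. We begin by moving the input into the program, by the interleaving of~\cite[Lemma~7]{Neary13}.

\begin{lemma}\label{lem:normal}
Given a cyclic tag system $\CC=\alpha_0,\ldots,\alpha_{p-1}$ and an input $w$, one can construct cyclic tag systems $\CC_1,\ldots,\CC_p$, where $\CC_j$ has $2p$ appendants and its appendant $0$ has the form $1v_j$, with the following property. If $\CC$ halts on $w$, then some $\CC_j$ goes from $(1,v_j)$ to $(0,\epsilon)$. Otherwise no $\CC_j$ halts from $(1,v_j)$.
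\end{lemma}

\begin{proof}
Let $\widetilde x$ be the word $x$ with a 0 inserted before each symbol, and read the markers of $\CC_j$ modulo $2p$. Put $v_j=0^{2j-1}\widetilde w$. Appendant 0 of $\CC_j$ is $1v_j$, the other even-numbered appendants are empty, and appendant $2(m+j)+1$ is $\widetilde{\alpha_m}$.

From $(1,v_j)$ the system $\CC_j$ reaches $(2j,\widetilde w)$. After that, two steps of $\CC_j$ from $(2(m+j),\widetilde x)$ imitate one step of $\CC$ from $(m,x)$. So $\CC_j$ halts if and only if $\CC$ does. If $\CC$ ends in $(m,\epsilon)$, then $\CC_{p-m}$ ends in $(0,\epsilon)$.
\end{proof}

Call a nonempty word $R\in\{b,c\}^*$ \emph{closed} for $\TC$ if $\beta$ divides $|h(R)|$ and $\tr_1(h(R))=R$.

\begin{lemma}\label{lem:closed}
Let $\CC$ have $p\geqslant2$ appendants, with $\alpha_0=1v$.
\begin{enumerate}
\item[(a)] If $\CC$ goes from $(1,v)$ to $(0,\epsilon)$, then $\TC$ has a closed word.
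\item[(b)] If $\TC$ has a closed word, then $\CC$ halts from $(1,v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:u}, $\tr_0(u)=bcY$ with $Y=bb\enc{v}c^{L-4|\alpha_0|}$. Since $h(bcZ)=c\,u\,h(Z)$, we have for every word $Z$
\begin{equation}\label{eq:start}
\tr_1(h(bcZ))=bcY\tr_0(h(Z)),\qquad |h(bcZ)|\equiv1+|h(Z)|\pmod\beta .
\end{equation}
Consider the run from $(0,Y)$. After two moves its state is $(\beta-2,\enc vc^{L-4|\alpha_0|+1})$, which encodes $(1,v)$. When the run has removed a word $P$ and is in state $(s,X)$, equation~\eqref{eq:track} gives
\begin{equation}\label{eq:history}
PX=Y\tr_0(h(P)),\qquad s\equiv-|h(P)|\pmod\beta .
\end{equation}

(a) By Lemmas~\ref{lem:object} and~\ref{lem:count}, the run ends in a state $(s,\epsilon)$ that encodes $(0,\epsilon)$, so $s\equiv1\pmod{3p}$. The last object removed appended nothing. It was therefore $b^L$, and it was removed by $L$ moves (M2). Hence $s\leqslant\beta-1-L<3p$, and so $s=1$. If $P$ is the word removed by the whole run, then $bcP$ is closed by~\eqref{eq:start} and~\eqref{eq:history}.

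(b) Let $R$ be closed, so that $R_0$ is the symbol at position 1 of $h(R)$. That symbol is $u_1=b$ if $R$ begins with $c$, it is $c$ if $R$ begins with $bb$, and it does not exist if $R=b$. So $R=bcZ$ for some $Z$, and $Z=Y\tr_0(h(Z))$ by~\eqref{eq:start}.

We claim that $PX$ is a prefix of $Z$ throughout the run. This holds at the start, when $PX=Y$. If it holds before a move, then the new $P$ is a prefix of $Z$, so by~\eqref{eq:history} the new $PX$ is a prefix of $Y\tr_0(h(Z))=Z$. Thus the run has at most $|Z|$ moves, and $\CC$ halts by Lemma~\ref{lem:object}.
\end{proof}

\begin{theorem}[Halava and Salo~\cite{HS26}]
No algorithm decides the Post correspondence problem for instances with 4 pairs of words.
\end{theorem}

\begin{proof}
We build an instance that has a solution if and only if $\TC$ has a closed word. By Lemmas~\ref{lem:normal} and~\ref{lem:closed}, solving the $p$ instances built from $\CC_1,\ldots,\CC_p$ would then decide whether a given cyclic tag system halts, contrary to Theorem~\ref{thm:cook}.

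Take a new symbol $\#$, and define a morphism by $\varphi(b)=\#b$ and $\varphi(c)=\#c\,\#^{\beta-2}$. Both $h(b)$ and $h(c)$ end in $c$, since $\tr_{\beta-1}(u)=c^L$. So for $a\in\{b,c\}$ we can write
\[
\varphi(h(a))=\#\,H_a\,\#^{\beta-2},
\]
where $H_a$ begins with $b$ or $c$ and ends with $c$. The four pairs are
\[
(\varphi(b),H_b),\qquad(\varphi(c),H_c),\qquad(\varphi(b),\#),\qquad(\varphi(c),\#).
\]
A nonempty sequence of pairs amounts to a nonempty word $W\in\{b,c\}^*$ with some positions marked, a mark meaning that one of the first two pairs is used. Let $R=r_1\cdots r_n$ be the word of marked symbols. Let $k_0,\ldots,k_n$ be the numbers of unmarked symbols before, between and after them. The sequence is a solution if and only if
\begin{equation}\label{eq:solution}
\varphi(W)=\#^{k_0}H_{r_1}\#^{k_1}\cdots H_{r_n}\#^{k_n}.
\end{equation}
In $\varphi(W)$, exactly one $\#$ precedes the first symbol of $W$. Each $c$ is followed by a run of exactly $\beta-1$ symbols $\#$, or exactly $\beta-2$ if it is the last symbol of $W$. So~\eqref{eq:solution} forces
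\begin{equation}\label{eq:gaps}
n\geqslant1,\qquad k_0=1,\qquad k_1=\cdots=k_{n-1}=\beta-1,\qquad k_n=\beta-2 .
\end{equation}
Condition~\eqref{eq:gaps} says precisely that $\beta$ divides $|W|$ and that the marked positions are those congruent to 1 modulo $\beta$. Under this condition $R=\tr_1(W)$, and the right side of~\eqref{eq:solution} is $\varphi(h(R))$. As $\varphi$ is injective, \eqref{eq:solution} then says that $W=h(R)$. Hence every solution gives a closed word $R$, and every closed word $R$ gives a solution with $W=h(R)$.
\end{proof}

Coding each of $b$, $c$ and $\#$ by two bits makes the instances binary. Our reduction uses several instances for each computation, whereas that of~\cite{HS26} uses one.

\begin{thebibliography}{99}

\bibitem{CM64}
J.~Cocke and M.~Minsky.
Universality of tag systems with $P=2$.
\emph{Journal of the ACM}, 11(1):15--20, 1964.

\bibitem{Cook04}
M.~Cook.
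Universality in elementary cellular automata.
\emph{Complex Systems}, 15(1):1--40, 2004.

\bibitem{Cook09}
M.~Cook.
A concrete view of Rule 110 computation.
In \emph{The Complexity of Simple Programs}, EPTCS 1, pages 31--55, 2009. arXiv:0906.3248.

\bibitem{EKR82}
A.~Ehrenfeucht, J.~Karhum\"aki and G.~Rozenberg.
The (generalized) Post correspondence problem with lists consisting of two words is decidable.
\emph{Theoretical Computer Science}, 21:119--144, 1982.

\bibitem{Halava26}
V.~Halava.
A detailed verification of Neary's PCP(5) construction.
arXiv:2611.29559, 2026.

\bibitem{HS26}
V.~Halava and V.~Salo.
The Post correspondence problem with four pairs.
arXiv:2612.09469, 2026.

\bibitem{MS05}
Y.~Matiyasevich and G.~S\'enizergues.
Decision problems for semi-Thue systems with a few rules.
\emph{Theoretical Computer Science}, 330(1):145--169, 2005.

\bibitem{Minsky61}
M.~Minsky.
Recursive unsolvability of Post's problem of ``tag'' and other topics in theory of Turing machines.
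\emph{Annals of Mathematics}, 74(3):437--455, 1961.

\bibitem{Neary13}
T.~Neary.
Undecidability in binary tag systems and the Post correspondence problem for four pairs of words.
arXiv:1312.6700, 2013.

\bibitem{Neary15}
T.~Neary.
Undecidability in binary tag systems and the Post correspondence problem for five pairs of words.
In \emph{STACS 2015}, LIPIcs 30, pages 649--661, 2015.

\bibitem{Post43}
E.~L. Post.
Formal reductions of the general combinatorial decision problem.
\emph{American Journal of Mathematics}, 65(2):197--215, 1943.

\end{thebibliography}

\end{document}
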